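\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Hom}{Hom}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Bd}{\mathbb{B}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\defeq}{\mathrel{:=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Smooth subalgebras and cyclic cohomology]{Smooth subalgebras for
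  which periodic and local cyclic cohomology agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every infinite dimensional, simple, separable, unital
  $C^*$-algebra with the approximation property has a quasi-free smooth
  subalgebra whose periodic, analytic and local cyclic cohomology all
  equal the local cyclic cohomology of the $C^*$-algebra.  If the
  Universal Coefficient Theorem holds, a Fr\'echet subalgebra with the
  correct periodic theory exists exactly when the $\K$-theory has finite
  rank.  Even without the approximation property, any countable set of
  $\K$-homology classes is $1$-summable over a suitable smooth
  subalgebra.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

To study a $C^*$-algebra~$A$ by periodic cyclic cohomology~$\HP^*$, one
first selects a ``smooth'' subalgebra, which is dense and closed under
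holomorphic functional calculus~\cite{Connes}.  Puschnigg's local cyclic
cohomology~$\HL^*$ needs no such choice~\cite{Puschnigg:Local}.  It
equals $\Hom(\K_*(A),\C)$ if $A$ satisfies the Universal Coefficient
Theorem (UCT) in Kasparov theory~\cite{Meyer:Comparisons}.  Its classes,
however, are not defined by cyclic cocycles of finite degree.  One would
like to have both advantages, that is, a smooth subalgebra whose
periodic theory agrees with the local theory of~$A$.  The analytic, or
entire, theory~$\HA^*$ sits between the two.

Meyer showed in~\cite{Meyer:Comparisons} how delicate this choice is.
For the $C^*$-algebra of a compact Lie group of positive dimension, the
algebra of matrix coefficients gives the correct periodic theory, but
the algebra of smooth functions does not.  He suspected that no
Fr\'echet subalgebra does.  Correct subalgebras are known for many
algebras with an explicit geometric description, such as manifolds and
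non-commutative tori~\cite{Connes}, continuous trace
algebras~\cite{Mathai-Stevenson} and further algebras of
type~I~\cite{Solleveld}.  We know of no earlier general existence
theorem.  The purpose of this article is to prove one.

\emph{From now on, $A$ is a separable unital $C^*$-algebra with a
faithful irreducible representation whose image contains no non-zero
compact operator.}  This covers all infinite dimensional, simple,
separable, unital $C^*$-algebras.  It also covers the reduced
$C^*$-algebra of any non-trivial countable group whose non-trivial
conjugacy classes are infinite.

Suppose that $A$ has Grothendieck's approximation property, as all
nuclear $C^*$-algebras do.  We construct a smooth $*$-subalgebra
$\cO\subseteq A$ for which the natural maps
$$
\HP^*(\cO)\to\HA^*(\cO)\to\HL^*(\cO)\leftarrow\HL^*(A)
$$
and their counterparts in homology are isomorphisms
(Theorem~\ref{the:main}).  The algebra~$\cO$ is quasi-free, that is, of
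homological dimension at most one.  Hence every local cyclic cohomology
class of~$A$ is represented by a trace or a cyclic $1$-cocycle on~$\cO$.

Like the algebra of matrix coefficients, $\cO$ is a countable union of
Banach algebras.  If $\HL_*(A)$ is finite dimensional, we enlarge~$\cO$
to a quasi-free Fr\'echet algebra with the same periodic theory
(Theorem~\ref{the:Frechet}).  For algebras that satisfy the UCT, this
gives a complete answer.  There is a smooth Fr\'echet subalgebra~$\cA$
for which the Chern--Connes character
$$
\K_*(A)\otimes_\Z\C\to\HP_*(\cA)
$$
is an isomorphism if and only if $\K_*(A)$ has finite rank.  The
obstruction is elementary, and it also confirms Meyer's suspicion about
compact Lie groups.

A companion problem asks which $\K$-homology classes are represented by
Fredholm modules that are finitely summable over some dense subalgebra.
There are positive results for AF-algebras~\cite{Rave}, Cuntz--Krieger
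algebras~\cite{Goffeng-Mesland}, boundary actions of hyperbolic
groups~\cite{Emerson-Nica} and Ruelle algebras~\cite{Gerontogiannis};
see~\cite{Deeley-Goffeng-Lorenzo} for recent work on crossed products.
In contrast, no non-zero class for the reduced $C^*$-algebra of a higher
rank lattice is finitely summable over the group
ring~\cite{Puschnigg:Summable}.  We prove that \emph{every}
$\K$-homology class of~$A$ has a representative whose commutators have
finite rank on a dense $*$-subalgebra.  Countably many classes can be
made $1$-summable at once (Theorem~\ref{the:summable}).  This needs
neither the approximation property nor the UCT, and it is compatible
with the construction of $\cO$ and~$\cA$.

The idea is to choose generators of~$A$ that satisfy as few relations as
possible.  Any sequence of generators determines an algebra of germs of
analytic functions in non-commuting variables.  This algebra is
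quasi-free and maps to~$A$.  Our main point is that the map is injective
for a generic sequence.  Free analytic functions go back to
Taylor~\cite{Taylor}, and we use Voiculescu's free difference
quotients~\cite{Voiculescu:Entropy}.  Our Banach algebras of germs are
free versions of those in Puschnigg's approximation
theorem~\cite{Puschnigg:Local}.  That quasi-free algebras are the right
models for cyclic theories is the insight of Cuntz and
Quillen~\cite{Cuntz-Quillen}, which Meyer carried over to the analytic
theory~\cite{Meyer:Analytic}.

\section{Preparations}
\label{sec:preparations}

We work with complete bornological algebras and take the definitions of
the three theories from~\cite{Meyer:Book}.  Banach and Fr\'echet
algebras carry the precompact bornology.  For such spaces, the completed
bornological tensor product~$\hot$ is the projective one.

Let $\cD\subseteq A$ be a dense unital subalgebra that is a complete
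bornological algebra, with bounded inclusion into~$A$.  We call~$\cD$
\emph{smooth} if $\bigcup_n T^n$ is bounded in~$\cD$ for every bounded
subset $T\subseteq\cD$ with $\sup_{y\in T}\|y\|<1$.  The geometric series
shows that $\cD$ is then closed under inverses and holomorphic
functional calculus.  Hence it has the same $\K$-theory as~$A$.

Let $\Omega^1\cD$ be the target of the universal bounded derivation~$d$
from~$\cD$ to a complete unital bimodule.  We call~$\cD$
\emph{quasi-free} if this bimodule is projective.  The complex $X(\cD)$
has even part~$\cD$, and its odd part is the commutator quotient
of~$\Omega^1\cD$.  Its boundary map~$\delta$ is given by $y\mapsto dy$
and $y\,dz\mapsto[y,z]$.  Its cocycles are the bounded traces and the
bounded cyclic $1$-cocycles.

A bornological algebra~$N$ is \emph{analytically nilpotent} if
$\bigcup_n T^n$ is bounded for all bounded $T\subseteq N$.  Consider
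extensions $N\rightarrowtail E\twoheadrightarrow\cD$ with such a kernel
and with a bounded linear section.  Idempotents always lift in these
extensions~\cite{Meyer:Analytic}.  We call~$\cD$ \emph{analytically
quasi-free} if they all split by bounded homomorphisms.

We use three known results on cyclic theories.
\begin{enumerate}
\item[(A)] If $A$ has the approximation property, then the inclusion of
  a smooth subalgebra is an $\HL$-equivalence.  This is the invariance
  under isoradial embeddings; see~\cite{Puschnigg:Local} and
  \cite[Chapter~6]{Meyer:Book}.
\item[(B)] If $\cD$ is quasi-free, then the projection from the periodic
  complex of~$\cD$ onto $X(\cD)$ is a chain homotopy equivalence.  If
  $\cD$ is analytically quasi-free, the same holds for the analytic
  complex.  See~\cite{Cuntz-Quillen} and
  \cite[Chapters 4 and~5]{Meyer:Book}.
\item[(C)] Suppose that $\cD$ is a Fr\'echet algebra, or that it has the
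  bornological approximation property.  The latter means that on each
  bounded set, the identity map is a uniform limit of bounded finite
  rank maps.  Then the local theory is computed by the analytic complex,
  viewed as an inductive system of Banach complexes.  Thus
  $\HA_*(\cD)\cong\HL_*(\cD)$, and $\HL^*(\cD)$ is the cohomology of the
  derived projective limit of the dual system.  See
  \cite[Chapters 1 and~2]{Meyer:Book}.
\end{enumerate}

We also need two facts about representations.  All representations are
unital and act on separable Hilbert spaces.  By results of Glimm and
Dixmier (see~\cite{Dixmier}), our assumption on~$A$ implies that it has
infinitely many pairwise inequivalent faithful irreducible
representations, and none of their images contains a non-zero compact
operator.  We fix one of them and use it to view~$A$ as a subalgebra of
$\Bd(H)$.

The second fact is Voiculescu's theorem~\cite{Voiculescu:Weyl}.  Let
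$\rho$ and~$\rho'$ be faithful representations of~$A$ whose images
contain no non-zero compact operators.  Then there is a unitary~$U$ such
that $U\rho(y)U^*-\rho'(y)$ is compact for all $y\in A$, and as small as
we like for finitely many given~$y$.

\section{Summability of \texorpdfstring{$\K$}{K}-homology classes}
\label{sec:summable}

We first realize $\K$-homology classes on irreducible representations.
See~\cite{Higson-Roe} for the elementary rules about Fredholm modules
that enter the proof.

\begin{lemma}  \label{lem:realize}
  Let $\rho_+$ and~$\rho_-$ be faithful irreducible representations
  of~$A$.  Each odd $\K$-homology class is represented by a Fredholm
  module $(\rho_+,F)$.  Each even class is represented by a graded
  Fredholm module $(\rho_+\oplus\rho_-,F)$.  In both cases, we can
  arrange that $F=F^*$ has spectrum in $\{-1,0,1\}$ and that $1-F^2$ has
  finite rank.
\end{lemma}

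\begin{proof}
  Represent an odd class by $(\sigma,F)$ with $F=F^*$ and $F^2=1$, and
  add the degenerate module $(\rho_+,1)$.  By Voiculescu's theorem, we
  may conjugate by a unitary so that $\sigma\oplus\rho_+$ becomes a
  compact perturbation of~$\rho_+$.  Replacing it by~$\rho_+$ changes
  neither the Busby invariant nor, therefore, the class.

  Even classes are given by triples $(\sigma_+,\sigma_-,T)$, where $T$
  is unitary and intertwines $\sigma_+$ with~$\sigma_-$, both modulo
  compact operators.  Composition of such operators corresponds to
  addition of classes.  Let $\sigma$ be an infinite multiple of
  $\sigma_+\oplus\sigma_-\oplus\rho_+$.  After adding the degenerate
  triple $(\sigma,\sigma,1)$, our class takes the form
  $(\sigma,\sigma,T)$.  Voiculescu's theorem gives unitaries~$U_\pm$
  that intertwine $\sigma$ with~$\rho_\pm$ modulo compact operators.
  The class of $(\rho_+,\rho_-,U_-TU_+^*)$ is the sum of the class of
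  $(\sigma,\sigma,T)$ and that of $(\rho_+,\rho_-,U_-U_+^*)$.

  If $U_-=WU_+$ for a unitary~$W$ that is chosen once and for all, the
  second summand does not depend on the class we started with.  Hence
  all even classes occur.  Finally, we replace the operator by the
  partial isometry~$T'$ in its polar decomposition and put
  $F\defeq T'+T'^*$.
\end{proof}

Now fix a sequence of $\K$-homology classes.  Represent them by modules
$(\rho_n,F_n)$, $n\ge1$, as in the lemma.  We take all irreducible
representations that occur to be inequivalent to each other and to the
representation on~$H$.  Thus $M_n\defeq\rho_n(A)''$ consists of all
operators in the odd case and of all even operators in the even case.

Let $e_\lambda$ be the spectral projections of~$F_n$, and let
$$
\Delta_n(y)\defeq y-\sum_\lambda e_\lambda ye_\lambda
=\sum_{\lambda\ne\mu}(\lambda-\mu)^{-1}e_\lambda[F_n,y]e_\mu.
$$
This map is idempotent and strongly continuous, and it preserves
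self-adjoint operators.  It maps~$M_n$ to itself because a grading
permutes the~$e_\lambda$.  We have $[F_n,\Delta_n(y)]=[F_n,y]$, and
$\Delta_n\rho_n(y)$ is compact for all $y\in A$.

The next proof uses the convexity argument from Arveson's construction
of quasi-central approximate units~\cite{Arveson}.

\begin{lemma}  \label{lem:transitive}
  Let $b\in\Bd(H)$ and $k_i\in M_i$, $1\le i\le n$, be self-adjoint and
  of norm less than~$r$.  Suppose that each~$k_i$ is compact and fixed
  by~$\Delta_i$.  Then $b$ lies in the strong closure of
  $$
  \{h=h^*\in A\mid \|h\|<r,\ \Delta_i\rho_i(h)=k_i
  \text{ for }1\le i\le n\}.
  $$
\end{lemma}

\begin{proof}
  Let $r'<r$ be the largest of the given norms.  The direct sum of our
  representations generates the von Neumann algebra
  $\Bd(H)\oplus M_1\oplus\dots\oplus M_n$.  Kaplansky's density theorem
  gives a net of self-adjoint $h_\alpha\in A$ with $\|h_\alpha\|\le r'$
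  such that $h_\alpha\to b$ and $\rho_i(h_\alpha)\to k_i$ strongly.

  The bounded net of compact operators $\Delta_i\rho_i(h_\alpha)$
  converges strongly to the compact operator~$k_i$.  Hence it converges
  weakly in the Banach space of compact operators.  Given $\epsilon>0$
  and finitely many $\xi\in H$, the Hahn--Banach theorem yields a convex
  combination~$h$ of the~$h_\alpha$ with
  $$
  \|(h-b)\xi\|<\epsilon,\qquad \|k_i-\Delta_i\rho_i(h)\|<\epsilon.
  $$

  The errors $k_i-\Delta_i\rho_i(h)$ are again compact, self-adjoint
  elements of~$M_i$ fixed by~$\Delta_i$.  Apply the same argument to
  them, with $b=0$, and repeat, halving the errors each time.  The
  corrections add up to a self-adjoint~$h'$ with $\|h'\|\le2\epsilon$
  and $\Delta_i\rho_i(h+h')=k_i$.  As $\epsilon$ is arbitrary, the lemma
  follows.
\end{proof}

Let $\cB_n$ be the Banach $*$-algebra of all $y\in A$ for which
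$$
\|y\|_{(n)}\defeq\|y\|+\sum_{i\le n}\|[F_i,\rho_i(y)]\|_1
$$
is finite.  Here $\|\cdot\|_1$ is the trace norm.  Let
$\cB\defeq\bigcap_n\cB_n$ be the resulting Fr\'echet $*$-algebra.  All
our Fredholm modules are $1$-summable over~$\cB$ by definition.

\begin{theorem}  \label{the:summable}
  The algebra~$\cB$ is a smooth subalgebra of~$A$.  Thus any countable
  set of $\K$-homology classes of~$A$ is represented by Fredholm modules
  that are $1$-summable over one smooth Fr\'echet subalgebra.  Moreover,
  the following hold for each~$n$.
  \begin{enumerate}
  \item The elements of~$A$ whose commutators with $F_1,\dots,F_n$ have
    finite rank are dense in~$A$.
  \item Any self-adjoint $b\in\Bd(H)$ with $\|b\|<r$ is a strong limit of
    self-adjoint elements $h\in\cB$ with $\|h\|_{(n)}<r$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $y=y^*\in A$.  Approximate $\Delta_i\rho_i(y)$ by a self-adjoint
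  finite rank operator $f_i\in M_i$.  Then
  $k_i\defeq\Delta_i(\rho_i(y)-f_i)$ is small.
  Lemma~\ref{lem:transitive} gives a small $h\in A$ with
  $\Delta_i\rho_i(h)=k_i$ for $i\le n$.  Now
  $[F_i,\rho_i(y-h)]=[F_i,f_i]$ has finite rank.  This proves~(1).

  If $y\in\cB_{n-1}$, we take $k_i=0$ for $i<n$ instead.  Then
  $y-h\in\cB_n$ and $\|h\|_{(n-1)}=\|h\|$.  So $\cB_n$ is dense
  in~$\cB_{n-1}$.  By the Mittag-Leffler theorem, $\cB$ is dense in
  every~$\cB_n$, including $\cB_0=A$.  Together with the case
  $k_1=\dots=k_n=0$ of Lemma~\ref{lem:transitive}, this implies~(2).

  Finally, let $T\subseteq\cB$ be precompact with
  $\theta\defeq\sup_{y\in T}\|y\|<1$.  The Leibniz rule shows that
  $\|\cdot\|_{(n)}$ is $O(m\theta^{m-1})$ on~$T^m$.  Hence the precompact
  sets~$T^m$ tend to zero in~$\cB$, and their union is precompact.
\end{proof}

\section{Germs of free analytic functions}
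\label{sec:germs}

\emph{In the rest of the article, we assume in addition that $A$ has the
approximation property.}

Let $P$ be the free unital algebra on self-adjoint variables
$x_1,x_2,\dots$, and let $P_d$ be the subalgebra generated by the
first~$d$ of them.  A \emph{frame} is a finite subset~$S$ of some~$P_d$
that contains a non-zero multiple of each of $x_1,\dots,x_d$.  For
$f\in P_d$, let $\|f\|_S$ be the infimum of $\sum|c_w|$ over all ways of
writing $f=\sum c_ww$, where the~$w$ are products of elements of~$S$.
The empty product is allowed.  This is the largest submultiplicative
seminorm that is at most~$1$ on $S\cup\{1\}$.  Let $R_S$ be the Hausdorff
completion of~$P_d$ for this seminorm.

If $b$ is a tuple of operators with $\|s(b)\|\le1$ for all $s\in S$, then
$f\mapsto f(b)$ extends to a contractive homomorphism on~$R_S$.  We say
that $S$ is \emph{small at~$b$} if $\|s(b)\|<1$ for all $s\in S$.  In
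that case, $tS$ is also small at~$b$ for some $t>1$.

For a multi-index $I=(i_1,\dots,i_k)$ of length $|I|=k\ge0$, the
difference quotient $\partial_I\colon P\to P^{\otimes(k+1)}$ is defined
on monomials by
$$
\partial_Iw\defeq\sum_{w=w_0x_{i_1}w_1\cdots x_{i_k}w_k}
w_0\otimes\dots\otimes w_k.
$$

\begin{lemma}  \label{lem:Cauchy}
  Let $S\subseteq P_d$ be a frame and $t>1$.  The map $R_S\to R_{tS}$ is
  compact.  There is $\eta>0$ such that
  $$
  \sum_I\eta^{|I|}\|\partial_If\|_{tS}\le\|f\|_S
  \qquad\text{for all }f\in P_d,
  $$
  where the norms on the left are those of the projective tensor powers
  of~$R_{tS}$.
\end{lemma}

\begin{proof}
  There are finitely many products of~$m$ elements of~$S$, and they have
  norm at most~$t^{-m}$ in~$R_{tS}$.  So the unit ball of~$R_S$ is mapped
  into the closed absolutely convex hull of a null sequence.

  We have $\partial_I(fg)=\sum_{I=I'I''}\partial_{I'}f\cdot
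  \partial_{I''}g$, where the dot multiplies the two adjacent tensor
  factors.  Hence the left hand side of the inequality is a
  submultiplicative seminorm.  It is at most~$1$ at~$1$, and it is at
  most $t^{-1}+O(\eta)$ on~$S$.  It remains to take $\eta$ small.
\end{proof}

In particular, if $S$ is small at a sequence $a=(a_i)$ in~$A$, then each
$f\in R_S$ has \emph{Taylor coefficients}
$\partial_If(a)\in A^{\hot(|I|+1)}$.  We want to recover~$f$ from them.
The following identity replaces Taylor's formula.

\begin{lemma}  \label{lem:Taylor}
  Let $v\colon P\to E$ be a unital algebra homomorphism, and let
  $\lambda\colon P\to E$ be linear with $\lambda(1)=1$.  Put
  $\omega_i(f)\defeq\lambda(f)v(x_i)-\lambda(fx_i)$ and
  $$
  \omega_I(f_0\otimes\dots\otimes f_k)\defeq
  \omega_{i_1}(f_0)\cdots\omega_{i_k}(f_{k-1})\lambda(f_k).
  $$
  Then $v(f)=\sum_I\omega_I(\partial_If)$ for all $f\in P$.
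\end{lemma}

\begin{proof}
  For a monomial~$w$, the sum $\sum_{w=w'x_iw''}\omega_i(w')v(w'')$
  telescopes to $v(w)-\lambda(w)$.  Apply induction on the length to
  $v(w'')$.
\end{proof}

\begin{proposition}  \label{pro:expansion}
  Suppose that $a=(a_i)$ generates a dense subalgebra of~$A$.  For each
  frame $S\subseteq P_d$ that is small at~$a$, there are a frame
  $S'\supseteq S$ that is small at~$a$ and bounded finite rank maps
  $L_I\colon A^{\hot(|I|+1)}\to R_{S'}$ such that the map
  $R_S\to R_{S'}$ is given by
  $$
  f\mapsto\sum_{k=0}^\infty\ \sum_{I\in\{1,\dots,d\}^k}
  L_I\bigl(\partial_If(a)\bigr).
  $$
  The series converges uniformly on the unit ball of~$R_S$.
\end{proposition}

\begin{proof}
  Choose $t>1$ so that $tS$ is small at~$a$, and $\eta$ as in
  Lemma~\ref{lem:Cauchy}.  The image $Y\subseteq A$ of the unit ball
  of~$R_{tS}$ is precompact and contains~$1$.  By the approximation
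  property and density, there is a bounded linear map~$\ell$ from~$A$ to
  a finite dimensional subspace of~$P$ such that $\ell(y)(a)$ is as close
  to~$y$ as we like, uniformly on $Y\cup Ya_1\cup\dots\cup Ya_d$.  We may
  assume $\ell(1)=1$: add $\varphi(\cdot)(1-\ell(1))$ to~$\ell$ for a
  state~$\varphi$.

  Put $\ell_i(y)\defeq\ell(y)x_i-\ell(ya_i)$.  For a good enough
  approximation, we have $\|\ell_i(y)(a)\|\le\eta/4$ for $y\in Y$ and
  $i\le d$.  Thus $\frac2\eta\bigcup_{i\le d}\ell_i(Y)$ lies in a compact
  subset of the open convex set $\{g\in W\mid\|g(a)\|<1\}$, for some
  finite dimensional subspace $W\subseteq P$.  So it lies in the convex
  hull of a finite subset of this open set.  Let $S'\supseteq S$ be a
  frame that is small at~$a$, contains this finite subset, and involves
  all variables that occur in the range of~$\ell$.

  We apply Lemma~\ref{lem:Taylor} with $v=\mathrm{id}_P$ and
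  $\lambda(f)\defeq\ell(f(a))$.  Then $\omega_i(f)=\ell_i(f(a))$.  Hence
  $\omega_I(\partial_If)=L_I(\partial_If(a))$ for the finite rank map
  $$
  L_I(y_0\otimes\dots\otimes y_k)\defeq
  \ell_{i_1}(y_0)\cdots\ell_{i_k}(y_{k-1})\ell(y_k).
  $$
  As maps $R_{tS}\to R_{S'}$, the~$\omega_i$ with $i\le d$ have norm at
  most~$\eta/2$, and $\lambda$ is bounded.  By Lemma~\ref{lem:Cauchy},
  the $k$th term of the series has norm at most
  $2^{-k}\|\lambda\|\,\|f\|_S$.  The formula holds on~$P_d$, so it holds
  on~$R_S$.
\end{proof}

\section{Generic generators}
\label{sec:generic}

We now find generators at which the value of a free analytic function
determines all its Taylor coefficients.  We keep the algebra~$\cB$ from
Section~\ref{sec:summable}.

\begin{theorem}  \label{the:generic}
  There is a sequence $a=(a_i)$ of self-adjoint elements of~$\cB$ that
  generates a dense subalgebra of~$A$ and has the following property.
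  If a frame~$S$ is small at~$a$ and $f\in R_S$ satisfies $f(a)=0$, then
  $\partial_If(a)=0$ for all~$I$.
\end{theorem}

\begin{proof}
  Let $\mathcal P$ be the space of all sequences of self-adjoint
  elements of~$\cB$, with the product topology.  It is a real Fr\'echet
  space.  The sequences that are norm dense in the self-adjoint part
  of~$A$ form a dense $G_\delta$-set in~$\mathcal P$.  We are going to
  remove countably many closed, nowhere dense sets from it.

  We measure distances between $d$-tuples of operators by the maximum of
  the operator norms.  Let $S\subseteq P_d$ be a frame with coefficients
  in $\Q[\mathrm i]$.  Let $c$ belong to a fixed countable dense set of
  self-adjoint $d$-tuples in~$A$, and let $r>0$ be rational.  Let
  $D\subseteq\Bd(H)^d$ be the open ball of radius~$r$ around~$c$.  We
  only consider triples $(S,c,r)$ with
  $$
  \sup\{\|s(b)\|\mid s\in S,\ b\in D\}<1.
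  $$
  Elements of~$R_S$ then define bounded holomorphic functions
  $D\to\Bd(H)$.  Let $\cF$ be the closure of the image of the unit ball
  of~$R_S$ for the supremum norm.  It is compact by
  Lemma~\ref{lem:Cauchy}, and its elements are uniform limits of
  polynomials.  For $m\ge1$, let $\cF_m\subseteq\cF$ be the compact
  subset of functions of norm at least~$1/m$.

  Let $Z\subseteq\mathcal P$ consist of those~$a$ for which
  $(a_1,\dots,a_d)$ has distance at most~$r/2$ from~$c$ and is a zero of
  some $f\in\cF_m$.  This set is closed because $\cF_m$ is compact.  We
  claim that it has empty interior.

  Let $a\in Z$, $n\in\N$ and $0<\epsilon<r/2$.  We only move the first
  $d$ entries of~$a$, and denote them by~$a$ as well.  A non-zero
  holomorphic function on~$D$ cannot vanish on all self-adjoint tuples
  near~$a$.  By compactness, there are self-adjoint tuples
  $b^1,\dots,b^N\in\Bd(H)^d$ at distance less than $\epsilon/2$ from~$a$
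  such that no $f\in\cF_m$ vanishes at all of them.  Voiculescu's theorem
  gives a unitary $U\colon H^N\to H$ such that $Ua^{\oplus N}U^*$ has
  distance less than $\epsilon/2$ from~$a$.  The tuple
  $$
  b\defeq U(b^1\oplus\dots\oplus b^N)U^*
  $$
  is self-adjoint and has distance less than~$\epsilon$ from~$a$.  We
  have $f(b)=U\bigl(\bigoplus_jf(b^j)\bigr)U^*$ for polynomials, and
  hence for all $f\in\cF$.  So no $f\in\cF_m$ vanishes at~$b$.  By
  compactness again, there are $\gamma>0$ and finitely many $\xi\in H$
  with $\max_\xi\|f(b)\xi\|\ge\gamma$ for all $f\in\cF_m$.

  Theorem~\ref{the:summable}.(2) provides a net of self-adjoint tuples
  $h^\alpha\in\cB^d$ with $\|h^\alpha_i\|_{(n)}<\epsilon$ and
  $a+h^\alpha\to b$ strongly.  Then $f(a+h^\alpha)\xi\to f(b)\xi$ for
  all polynomials~$f$.  The same follows for $f\in\cF$, uniformly
  in~$f$, because $\cF$ is compact.  Thus $a+h^\alpha\notin Z$
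  eventually.  This proves the claim.

  By Baire's theorem, there is a norm dense sequence $a\in\mathcal P$
  outside all the countably many sets~$Z$.  Let $S$ be small at~$a$, and
  let $f\in R_S$ satisfy $f(a)=0$.  The frame~$S$ lies in the convex hull
  of a frame with coefficients in $\Q[\mathrm i]$ that is small at~$a$.
  So we may assume that $S$ has such coefficients.  There is a triple
  $(S,c,r)$ as above with $(a_1,\dots,a_d)$ at distance at most~$r/2$
  from~$c$.  By the choice of~$a$, the function~$f$ vanishes on all
  of~$D$.  Using Voiculescu's theorem once more, we see that $f(b)=0$ for
  all $b\in\Bd(H^{k+1})^d$ at distance less than~$r/4$ from
  $a^{\oplus(k+1)}$.

  Fix $I=(i_1,\dots,i_k)$ with entries at most~$d$, and small operators
  $h_1,\dots,h_k\in\Bd(H)$.  Let $e_{jl}$, $0\le j,l\le k$, be matrix
  units and put
  $$
  b_i\defeq a_i\otimes1+\sum_{j\colon i_j=i}h_j\otimes e_{j-1,j}.
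  $$
  The $(0,k)$-entry of $f(b)$ is the image of $\partial_If(a)$ under
  $$
  y_0\otimes\dots\otimes y_k\mapsto y_0h_1y_1\cdots h_ky_k.
  $$
  This is clear for monomials and follows for~$f$ by continuity.  Taking
  the~$h_j$ of rank one, we find that all tensor products of vector
  functionals annihilate $\partial_If(a)$.

  Vector functionals separate the points of~$A$.  Since $A$ has the
  approximation property, the map from $A\hot Y$ to the injective tensor
  product is injective for every Banach space~$Y$.  By induction on~$k$,
  tensor products of vector functionals separate the points of
  $A^{\hot(k+1)}$.  Hence $\partial_If(a)=0$.
\end{proof}

We fix such a sequence~$a$ and call a frame \emph{small} if it is small
at~$a$.  Small frames are directed by inclusion.  Let
$\cO_S\subseteq A$ be the image of~$R_S$ under $f\mapsto f(a)$, with the
quotient norm~$|\cdot|_S$.  We define
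$$
\cO\defeq\bigcup_{S\text{ small}}\cO_S\subseteq A.
$$
A subset of~$\cO$ is bounded if it is bounded in some~$\cO_S$.  This
makes~$\cO$ a complete bornological $*$-algebra.  A non-zero polynomial
has a non-zero Taylor coefficient of top order.  So
Theorem~\ref{the:generic} allows us to view~$P$ as a subalgebra
of~$\cO$, with $x_i=a_i$.

\begin{proposition}  \label{pro:O}
  The algebra~$\cO$ is a smooth subalgebra of~$A$, and there is a
  bounded inclusion $\cO\subseteq\cB$.  Furthermore:
  \begin{enumerate}
  \item A linear map from~$P$ to a complete bornological vector space
    extends uniquely to a bounded map on~$\cO$, provided it is bounded
    for~$\|\cdot\|_S$ for each small frame~$S$.
  \item $\cO$ has the bornological approximation property.
  \item If $T\subseteq\cO$ is bounded and $\sup_{y\in T}\|y\|<\theta$,
    then $\sup_{y\in T}|y|_S\le\theta$ for some small frame~$S$.
  \end{enumerate}
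\end{proposition}

\begin{proof}
  By Theorem~\ref{the:generic} and Proposition~\ref{pro:expansion}, the
  kernel of $R_S\to\cO_S$ is annihilated by $R_S\to R_{S'}$ for some
  small $S'\supseteq S$.  So the inductive systems $(R_S)$ and $(\cO_S)$
  are isomorphic.  This gives~(1).  In particular, the maps
  $f\mapsto\partial_If(a)$ are bounded on~$\cO$.  The partial sums of the
  series in Proposition~\ref{pro:expansion} then prove~(2).

  For~(3), write $\theta=\theta_0+3\epsilon$ with
  $\theta_0\defeq\sup_{y\in T}\|y\|$.  By Lemma~\ref{lem:Cauchy}, $T$ is
  precompact in some~$\cO_S$.  So there is a finite set $T_0$ of
  polynomials in the variables of~$S$, of $C^*$-norm at most
  $\theta_0+\epsilon$, such that each $y\in T$ is within~$\epsilon$
  of~$T_0$ in~$\cO_S$.  The frame
  $S'\defeq S\cup(\theta_0+2\epsilon)^{-1}T_0$ is small, and
  $|y|_{S'}\le\theta$ for $y\in T$.

  Since $\cB$ is smooth, the products of elements of a small frame form
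  a precompact subset of~$\cB$.  Hence (1) gives the bounded inclusion
  $\cO\subseteq\cB$.  Smoothness of~$\cO$ follows from~(3) because the
  norms~$|\cdot|_S$ are submultiplicative.
\end{proof}

Choose an increasing sequence of small frames
$S_j=S_j^*\subseteq P_{d_j}$ that exhausts the polynomials with
coefficients in $\Q[\mathrm i]$ and $C^*$-norm less than~$1$.  Every
small frame lies in the convex hull of some~$S_j$.  We write $\cO_j$
and~$|\cdot|_j$ for the corresponding Banach algebras and norms.  After
passing to a subsequence, the contractive inclusions
$\cO_j\to\cO_{j+1}$ are compact.

\section{Computation of the three theories}
\label{sec:computation}

\begin{theorem}  \label{the:main}
  The smooth subalgebra $\cO\subseteq A$ is quasi-free and analytically
  quasi-free.  The natural maps
  \begin{gather*}
    \HP^*(\cO)\to\HA^*(\cO)\to\HL^*(\cO)\leftarrow\HL^*(A),\\
    \HP_*(\cO)\leftarrow\HA_*(\cO)\cong\HL_*(\cO)\to\HL_*(A)
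  \end{gather*}
  are all isomorphisms.  Every class in $\HL^*(A)$ is represented by a
  bounded trace or a bounded cyclic $1$-cocycle on~$\cO$.
\end{theorem}

\begin{proof}
  Let $V$ be the vector space with basis $(dx_i)$ and the fine
  bornology.  The difference quotients~$\partial_i$ of order one define
  the universal derivation $P\to P\otimes V\otimes P$.  By
  Lemma~\ref{lem:Cauchy} and Proposition~\ref{pro:O}.(1), it extends to
  a bounded derivation $\cO\to\cO\hot V\hot\cO$.  A bounded derivation
  on~$\cO$ is determined by its values on the~$x_i$.  Hence the extension
  is again universal.  Thus $\Omega^1\cO=\cO\hot V\hot\cO$ is a free
  bimodule, and
  $$
  X(\cO)=\cO\oplus\bigoplus_i\cO\,dx_i.
  $$

  Next let $N\rightarrowtail E\twoheadrightarrow\cO$ be an extension with
  analytically nilpotent kernel and a bounded linear section~$\lambda$.
  Lift~$1$ to an idempotent $e\in E$ and replace~$E$ by~$eEe$.  After
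  correcting~$\lambda$ by a map of rank one, we may assume that $E$ is
  unital and $\lambda(1)=1$.  Let $v\colon P\to E$ be the unital
  homomorphism with $v(x_i)=\lambda(x_i)$.  The maps~$\omega_i$ of
  Lemma~\ref{lem:Taylor} are restrictions of bounded maps $\cO\to N$.

  Let $S\subseteq P_d$ and~$tS$ be small frames, $t>1$.  Choose~$\eta$ as
  in Lemma~\ref{lem:Cauchy}, and let $Y$ be the unit ball of~$\cO_{tS}$.
  The set $T\defeq\frac2\eta\bigcup_{i\le d}\omega_i(Y)$ is bounded
  in~$N$.  So $\bigcup_{k\ge0}T^k\lambda(Y)$ is bounded in~$E$.  By
  Lemmas \ref{lem:Cauchy} and~\ref{lem:Taylor}, its absolutely convex
  hull contains $v(f)$ whenever $\|f\|_S<1$.  Therefore, $v$ extends to
  a bounded map $\cO\to E$.  It is multiplicative and a section because
  this holds on~$P$.  Hence $\cO$ is analytically quasi-free.

  By~(B), the periodic and analytic complexes of~$\cO$ are both homotopy
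  equivalent to $X(\cO)$, compatibly with the map between them.  So the
  periodic and analytic theories agree.  By~(C), we have
  $\HA_*(\cO)\cong\HL_*(\cO)$.  To compare the cohomology theories, write
  $X(\cO)$ as the union of the Banach spaces
  $$
  X_j\defeq\cO_j\oplus\bigoplus_{i\le d_j}\cO_j\,dx_i,
  $$
  with the $\ell^1$-sum norms, again denoted by~$|\cdot|_j$.  The
  subcomplexes $X_j+\delta X_j$ form an isomorphic inductive system.
  By~(C), it suffices to show $\varprojlim^1X_j'=0$ for the dual spaces.

  Let $l>j$.  Since $X_{j+1}\to X_l$ is injective, the image of~$X_l'$ is
  weak$^*$ dense in~$X_{j+1}'$.  Hence it is dense for uniform
  convergence on compact sets.  The map $X_j\to X_{j+1}$ is compact, so
  the images of $X_l'$ and $X_{j+1}'$ in~$X_j'$ have the same norm
  closure.  The Mittag-Leffler theorem now gives $\varprojlim^1X_j'=0$.

  Finally, the inclusion $\cO\to A$ is an $\HL$-equivalence by~(A).  The
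  last assertion is the description of the cocycles of $X(\cO)$.
\end{proof}

Combining this with the Universal Coefficient Theorem for the local
theory \cite[Section~4]{Meyer:Comparisons}, we get:

\begin{corollary}  \label{cor:UCT}
  If $A$ satisfies the UCT, then the Chern--Connes character induces
  isomorphisms
  $$
  \K_*(A)\otimes_\Z\C\cong\HP_*(\cO),\qquad
  \HP^*(\cO)\cong\Hom(\K_*(A),\C).
  $$
  In particular, every additive map $\K_0(A)\to\C$ is induced by a trace
  on~$\cO$.
\end{corollary}

\section{Computations for Fr\'echet subalgebras}
\label{sec:Frechet}

We complete~$\cO$ by admitting series that converge extremely fast.  The
speed has to be adapted to the complex $X(\cO)$.

\begin{theorem}  \label{the:Frechet}
  Suppose that $\HL_*(A)$ is finite dimensional.  Then there is a
  quasi-free smooth Fr\'echet $*$-subalgebra $\cA\subseteq A$ with
  $\cO\subseteq\cA\subseteq\cB$ for which the natural maps
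  \begin{gather*}
    \HP^*(\cA)\to\HL^*(\cA)\leftarrow\HL^*(A),\\
    \HP_*(\cA)\leftarrow\HA_*(\cA)\cong\HL_*(\cA)\to\HL_*(A)
  \end{gather*}
  are isomorphisms.
\end{theorem}

\begin{proof}
  By Theorem~\ref{the:main}, the boundaries in $X(\cO)$ have a finite
  dimensional graded complement~$G$ in the space of cycles.  Let~$Z_j$ be
  the Banach space of cycles in~$X_j$.  It is the union over~$l$ of the
  images of the Banach spaces
  $$
  \{(z,y,g)\in Z_j\oplus X_l\oplus G\mid z=\delta y+g\}.
  $$
  By Baire's theorem and the open mapping theorem, one of them maps
  onto~$Z_j$ by an open map.  Passing to a subsequence of~$(S_j)$, we may
  therefore assume that $G\subseteq X_1$ and that there are
  constants~$C_j$ with the following properties.
  \begin{enumerate}
  \item[(i)] Each cycle $z\in X_j$ can be written as $z=\delta y+g$ with
    $g\in G$ and $|y|_{j+1}+|g|_1\le C_j|z|_j$.
  \item[(ii)] We have $|\delta y|_{j+1}\le C_j|y|_j$ on~$X_j$.  We have
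    $\sum_i|\partial_if|_{j+1}\le C_j|f|_j$ on~$\cO_j$, using the norm
    of $\cO_{j+1}\hot\cO_{j+1}$ on the left.
  \item[(iii)] We have $\|f\|_{(j)}\le C_j|f|_j$ on~$\cO_j$, and
    $|x_i|_j\le C_j$ for $i\le d_j$.
  \end{enumerate}

  All $X_j$ embed contractively in the Banach space
  $X_\infty\defeq A\oplus\ell^1(\N,A)$.  Since $X_j\to X_{j+1}$ is
  compact and $X_{j+1}\to X_\infty$ is injective, there are constants
  $N_j(\epsilon)$ with
  \begin{equation}  \label{eq:Ehrling}
    |y|_{j+1}\le\epsilon|y|_j+N_j(\epsilon)|y|_\infty
    \qquad\text{for }y\in X_j,\ \epsilon>0.
  \end{equation}
  We choose weights~$w_m$ recursively such that
  $$
  w_m\ge\max(2,C_m),\qquad w_{m+1}\ge w_m^2,\qquad
  w_{m+1}\ge w_mN_j(1/w_m)\quad\text{for }j\le m.
  $$
  Call a sequence of numbers indexed by~$j$ \emph{rapid} if it is
  $O(1/w_{j+k})$ for every~$k$.  This property is preserved by shifting
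  the index, by multiplying with~$w_{j+k}$, and by passing to the
  sequence of tail sums.  Call a series $\sum y_j$ in $X(\cO)$
  \emph{rapid} if $y_j\in X_{j+c}$ and $|y_j|_{j+c}$ is rapid, for some
  fixed $c\ge0$.  We can always reindex to make $c=0$.

  The rapid series with $c=0$ form a Fr\'echet space for the norms
  $p_k\defeq\sum_jw_{j+k}|y_j|_j$.  Let $\bar X\subseteq X_\infty$ be the
  space of their sums, with the quotient norms~$q_k$.  It is a Fr\'echet
  space in which $X(\cO)$ is dense, and $q_k(y)\le w_{j+k}|y|_j$ for
  $y\in X_j$.  We let $\cA\subseteq A$ be its even part.

  \smallskip
  \emph{Series with sum zero.}  Let $\sum y_j$ be a rapid series with
  $c=0$ and sum zero, and let $s_j$ be its partial sums.  We claim that
  \begin{equation}  \label{eq:partial}
    |s_j|_{j+1}\quad\text{is rapid.}
  \end{equation}
  Indeed, $|s_j|_j$ is bounded.  The sequence $|s_j|_\infty$ is rapid
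  because $-s_j$ is a tail of the series.  Apply~\eqref{eq:Ehrling} with
  $\epsilon=1/w_{j+k}$.  This gives
  $$
  |s_j|_{j+1}\le O(1/w_{j+k})+N_j(1/w_{j+k})\,O(1/w_{j+k+1})
  =O(1/w_{j+k}).
  $$

  This yields an extension principle.  Let $L$ be a linear map from
  $X(\cO)$ to a Fr\'echet space.  Suppose that for each continuous
  seminorm~$q$ there are $C$ and~$k$ with $q(Ly)\le Cw_{j+k}|y|_j$ for
  all~$j$ and $y\in X_j$.  Then $L(\sum y_j)\defeq\sum Ly_j$ is
  well-defined by~\eqref{eq:partial}, and it is a continuous extension
  of~$L$ to~$\bar X$.  By (ii) and~(iii), the boundary map~$\delta$
  extends to~$\bar X$, and $\cA$ is contained in~$\cB$.

  \smallskip
  \emph{$\cA$ is smooth.}  We multiply rapid series in~$\cO$ with $c=0$
  by putting $y_iy'_j$ into position $\max(i,j)$.  Let
  $p\defeq\sum_j|y_j|_j$.  Then $p$ and the~$p_k$ are submultiplicative,
  and
  $$
  p_k(yy')\le p_k(y)p(y')+p(y)p_k(y').
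  $$
  So $\cA$ is a Fr\'echet $*$-algebra.  Let $T\subseteq\cA$ be precompact
  with $\sup_{y\in T}\|y\|=1-4\epsilon<1$.  Lift it to a bounded set of
  rapid series, and choose~$m$ with $\sum_{j>m}|y_j|_j<\epsilon$ for all
  of them.  The initial sums $y_1+\dots+y_m$ form a bounded subset
  of~$\cO$ of $C^*$-norm at most $1-3\epsilon$.  By
  Proposition~\ref{pro:O}.(3), they have norm at most $1-2\epsilon$ in
  some~$\cO_l$.  Moving them to position~$l$ gives a new bounded set of
  lifts with $p\le1-\epsilon$.  The displayed inequality shows that
  $T^n\to0$ in~$\cA$.  Hence $\bigcup_nT^n$ is precompact.

  \smallskip
  \emph{$\cA$ is quasi-free.}  Let $j(i)$ be the least~$j$ with
  $i\le d_j$.  Let $\bar V$ be the completion of~$V$ for the norms
  $\sum c_i\,dx_i\mapsto\sum w_{j(i)+k}|c_i|$.  By~(ii), the universal
  derivation of~$\cO$ sends $f\in\cO_j$ to an element of
  $\cA\hot\bar V\hot\cA$ whose $k$th norm is at most
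  $$
  w_{j+k+1}^3w_j|f|_j\le w_{j+k+3}|f|_j.
  $$
  So it extends to a continuous derivation on~$\cA$.  By~(iii), the map
  $dx_i\mapsto x_i$ extends continuously to $\bar V\to\cA$.  Hence any
  continuous derivation from~$\cA$ to a Fr\'echet bimodule factors
  through this extension.  Thus $\Omega^1\cA=\cA\hot\bar V\hot\cA$ is
  free, and the odd part of $X(\cA)$ is $\cA\hot\bar V$.

  The extension principle gives a continuous map from the odd part
  of~$\bar X$ to $\cA\hot\bar V$.  It has a continuous inverse because
  $q_k(f\,dx_i)\le w_{j+k}w_{j(i)+k}|f|_j$ for $f\in\cO_j$.  Therefore,
  $X(\cA)=\bar X$.

  \smallskip
  \emph{The homology of~$\bar X$.}  Let $z=\sum z_j$ be a cycle
  in~$\bar X$, with $c=0$ and partial sums~$s_j$.  The rapid series
  $\sum\delta z_j$ has sum zero.  So $|\delta s_j|_{j+2}$ is rapid
  by~\eqref{eq:partial}.  By~(i), we can write $\delta s_j=\delta u_j$
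  with $|u_j|_{j+3}$ rapid.  Put $u_0\defeq0$.  Then
  $$
  z=\sum_j(z_j-u_j+u_{j-1})
  $$
  is a rapid series of \emph{cycles}.  Applying~(i) to each term, we get
  $z=\delta y+g$ with $y\in\bar X$ and $g\in G$.

  Conversely, suppose that $g\in G$ equals $\delta\sum y_j$ for a rapid
  series with $c=0$.  By~\eqref{eq:partial}, the cycles
  $r_j\defeq g-\delta(y_1+\dots+y_j)$ have rapid norms $|r_j|_{j+2}$.
  They are homologous to~$g$ in $X(\cO)$.  So (i) gives
  $|g|_1\le C_{j+2}|r_j|_{j+2}\to0$, that is, $g=0$.  Hence
  $X(\cO)\to X(\cA)$ is an isomorphism on homology.

  \smallskip
  \emph{Cohomology.}  In both complexes, the projection from the cycles
  to~$G$ is bounded, and $\delta$ is a bornological quotient map onto the
  closed subspace of boundaries.  This follows from~(i) for $X(\cO)$ and
  from the open mapping theorem for $X(\cA)$.  Bounded functionals on
  closed subspaces extend in both cases: one space is Fr\'echet, and the
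  other is a countable union of Banach spaces with compact
  inclusions~\cite{Komatsu}.  Hence restriction to~$G$ identifies the
  cohomology of either complex with the dual of~$G$.

  By~(B), the inclusion $\cO\to\cA$ is an isomorphism on $\HP_*$
  and~$\HP^*$.  It is an $\HL$-equivalence by~(A).  The theorem now
  follows from Theorem~\ref{the:main}, (C) and naturality.
\end{proof}

The finiteness assumption cannot be removed.

\begin{proposition}  \label{pro:obstruction}
  Let $\cD$ be any Fr\'echet algebra.  Then $\HP_*(\cD)$ does not have
  countably infinite dimension.  For any sequence in $\HP_*(\cD)$, the
  resulting evaluation map $\HP^*(\cD)\to\C^\N$ fails to be surjective.
\end{proposition}

\begin{proof}
  The periodic complex is a Fr\'echet space.  Suppose that its homology
  has countable dimension.  Then the space of cycles is a countable
  union of subspaces, each of which is the sum of the boundaries and a
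  finite dimensional space.  These are ranges of continuous operators on
  Fr\'echet spaces.  By Baire's theorem and the open mapping theorem, one
  of them contains all cycles.

  Let $(z_n)$ be cycles, and let $(q_k)$ be an increasing sequence of
  seminorms that defines the topology.  Any cocycle is bounded by~$kq_k$
  for some~$k$.  So none takes the value $nq_n(z_n)+1$ at~$z_n$ for
  all~$n$.
\end{proof}

This applies, in particular, to Fr\'echet convolution algebras of an
infinite compact Lie group.  The $\K$-theory of its $C^*$-algebra has
countably infinite rank, so none of them has the correct periodic
theory.

\begin{corollary}  \label{cor:Frechet}
  Suppose that $A$ satisfies the UCT.  The following are equivalent:
  \begin{enumerate}
  \item $\K_*(A)$ has finite rank;
  \item $\K_*(A)\otimes_\Z\C\to\HP_*(\cA)$ is bijective for some smooth
    Fr\'echet subalgebra~$\cA$;
  \item $\HP^*(\cA)\to\Hom(\K_*(A),\C)$ is bijective for some smooth
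    Fr\'echet subalgebra~$\cA$.
  \end{enumerate}
  If $\K_*(A)$ is finitely generated, we can choose~$\cA$ to be
  quasi-free and such that every $\K$-homology class is $1$-summable
  over~$\cA$.  Connes's character then gives an isomorphism
  $\K^*(A)\otimes_\Z\C\cong\HP^*(\cA)$.
\end{corollary}

\begin{proof}
  Theorem~\ref{the:Frechet} and the Universal Coefficient Theorem for the
  local theory show that (1) implies (2) and~(3).  Since $\K_*(A)$ is
  countable, the converses follow from
  Proposition~\ref{pro:obstruction}.

  If $\K_*(A)$ is finitely generated, then $\K^*(A)$ is countable.  We
  use all its elements to define~$\cB$.  The character of a Fredholm
  module computes its index map~\cite{Connes}, and the index pairing
  identifies $\K^*(A)\otimes_\Z\C$ with $\Hom(\K_*(A),\C)$.  The last
  assertion therefore follows from~(3).
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

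For the algebras considered here, neither the least degree of a cyclic
cocycle nor the summability of a Fredholm module measures a dimension of
the $C^*$-algebra.  Both can be made minimal by changing the smooth
subalgebra.  Some assumption on the representations of~$A$ is needed for
this.  There are commutative $C^*$-algebras with $\K$-homology classes
that have no finitely summable representative over any dense
subalgebra~\cite{Goffeng-Mesland}.

Our subalgebras come from Baire's theorem, and we cannot prescribe a
dense subalgebra that they contain.  This explains why
Theorem~\ref{the:summable} does not contradict the result
of~\cite{Puschnigg:Summable} on group rings.  It also means that our
results do not decide when a given geometric subalgebra is correct.
Thus Meyer's suggestion in~\cite{Meyer:Comparisons}, that a sufficiently
good spectral triple should force the three theories to agree, is not
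settled here.  Nor do we know whether Theorem~\ref{the:main} holds
without the approximation property.

\begin{thebibliography}{99}

\bibitem{Arveson} W.~Arveson, \emph{Notes on extensions of
  $C^*$-algebras}, Duke Math. J. \textbf{44} (1977).

\bibitem{Connes} A.~Connes, \emph{Non-commutative differential
  geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem{Cuntz-Quillen} J.~Cuntz and D.~Quillen, \emph{Cyclic homology
  and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{Deeley-Goffeng-Lorenzo} R.~J. Deeley, M.~Goffeng and
  L.~Lorenzo, \emph{Finite-summability in the noncommutative geometry of
  crossed products}, arXiv:2611.19583.

\bibitem{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland,
  1977.

\bibitem{Emerson-Nica} H.~Emerson and B.~Nica, \emph{K-homological
  finiteness and hyperbolic groups}, J. Reine Angew. Math. \textbf{745}
  (2018).

\bibitem{Gerontogiannis} D.~M. Gerontogiannis, \emph{On finitely
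  summable Fredholm modules from Smale spaces}, Trans. Amer. Math. Soc.
  \textbf{375} (2022).

\bibitem{Goffeng-Mesland} M.~Goffeng and B.~Mesland, \emph{Spectral
  triples and finite summability on Cuntz--Krieger algebras}, Doc. Math.
  \textbf{20} (2015).

\bibitem{Higson-Roe} N.~Higson and J.~Roe, \emph{Analytic K-homology},
  Oxford University Press, 2000.

\bibitem{Komatsu} H.~Komatsu, \emph{Projective and injective limits of
  weakly compact sequences of locally convex spaces}, J. Math. Soc.
  Japan \textbf{19} (1967).

\bibitem{Mathai-Stevenson} V.~Mathai and D.~Stevenson, \emph{On a
  generalized Connes--Hochschild--Kostant--Rosenberg theorem}, Adv.
  Math. \textbf{200} (2006).

\bibitem{Meyer:Analytic} R.~Meyer, \emph{Analytic cyclic cohomology},
  thesis, M\"unster, 1999, arXiv:math/9906205.

\bibitem{Meyer:Comparisons} R.~Meyer, \emph{Comparisons between
  periodic, analytic and local cyclic cohomology}, arXiv preprint, May
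  2002.

\bibitem{Meyer:Book} R.~Meyer, \emph{Local and analytic cyclic
  homology}, EMS Tracts in Mathematics~3, 2007.

\bibitem{Puschnigg:Local} M.~Puschnigg, \emph{Diffeotopy functors of
  ind-algebras and local cyclic cohomology}, Doc. Math. \textbf{8}
  (2003).

\bibitem{Puschnigg:Summable} M.~Puschnigg, \emph{Finitely summable
  Fredholm modules over higher rank groups and lattices}, J. K-Theory
  \textbf{8} (2011).

\bibitem{Rave} S.~Rave, \emph{On finitely summable K-homology}, thesis,
  M\"unster, 2012.

\bibitem{Solleveld} M.~Solleveld, \emph{Some Fr\'echet algebras for
  which the Chern character is an isomorphism}, K-Theory \textbf{36}
  (2005).

\bibitem{Taylor} J.~L. Taylor, \emph{A general framework for a
  multi-operator functional calculus}, Adv. Math. \textbf{9} (1972).

\bibitem{Voiculescu:Weyl} D.~Voiculescu, \emph{A non-commutative
  Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl.
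  \textbf{21} (1976).

\bibitem{Voiculescu:Entropy} D.~Voiculescu, \emph{The analogues of
  entropy and of Fisher's information measure in free probability
  theory~V}, Invent. Math. \textbf{132} (1998).

\end{thebibliography}

\end{document}
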